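\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\dom}{\succeq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tube}{\mathrm{Tube}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ff}{\mathsf{f}}

\title{My Kingdom for a Query: Breaking the $n^{3/2}$ Barrier for\\ Finding a King in a Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A king of a tournament is a vertex that reaches every other vertex in at most two steps. Every tournament has one, and a basic question is how many edges a deterministic algorithm must examine to find it. In 2003, Shen, Sheng and Wu placed the answer between $\Omega(n^{4/3})$ and $O(n^{3/2})$, leaving open whether the exponent $3/2$ can be beaten.

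We show that it can. We give a deterministic algorithm that finds a king with $O(n^{34/23}\log^4 n)$ queries, where $34/23<1.479$.

The algorithm adapts a shrinking argument recently used to approximate the meet-diameter of a directed graph. We run this argument at two different thresholds, and prove a structural theorem about tournaments which implies that at least one run succeeds.

Finally, we consider vertices that reach all others in $k$ steps. For every fixed $k\ge 2$ we find one with
\[
\tilde O\!\left(n^{1+11/(17\cdot 2^{k-1}-11)}\right)
\]
queries. This improves the exponent of Ajtai, Feldman, Hassidim and Nelson for deterministic maximum finding with imprecise comparisons, at every such error level $k$.
\end{abstract}

\section{Introduction}

The problem of choosing a winner from the results of pairwise contests goes back at least to Landau's work on pecking orders in the 1950s \cite{Lan53}. The results form a \emph{tournament}: a directed graph with exactly one edge between every two vertices. A tournament need not have a vertex that beats all others. Landau observed that it always has a vertex that reaches all others by paths of length at most two. Such a vertex is now called a \emph{king} \cite{Mau80}.

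When contests are expensive, we would like to find a king without playing all of them. In the \emph{query model}, an algorithm names two vertices and is told which one wins, and its cost is the number of queries. Shen, Sheng and Wu \cite{SSW03} gave a deterministic algorithm with $O(n^{3/2})$ queries and proved that $\Omega(n^{4/3})$ queries are necessary.

The same gap arises in a second setting. Ajtai, Feldman, Hassidim and Nelson \cite{AFHN16} studied comparisons that may be answered arbitrarily when the two values differ by at most $1$. An element that reaches all others through at most $k$ comparisons is within $k$ of the maximum. For deterministic algorithms with error $k$ they proved the bounds
\[
O\!\left(n^{1+1/(3\cdot 2^{k-2}-1)}\right)\qquad\text{and}\qquad \Omega\!\left(n^{1+1/(2^k-1)}\right),
\]
which for $k=2$ are again $n^{3/2}$ and $n^{4/3}$.

Later work has approached the gap from several sides. Biswas, Jayapaul, Raman and Satti \cite{BJRS22} showed that the known adversary strategies cannot give a better lower bound. Lachish, Reidl and Trehan \cite{LRT22} used $\tilde O(n^{4/3})$ queries to find a vertex that reaches a $(1/2+2/17)$ fraction of the tournament in two steps. Randomized algorithms need only a near-linear number of queries \cite{AFHN16,MPS23,AGNS24}. To our knowledge, the deterministic exponent $3/2$ has not been improved. This leaves the following question.

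\begin{center}
\emph{Can a deterministic algorithm find a king with $O(n^{3/2-c})$ queries, for some constant $c>0$?}
\end{center}

\subsection{Our Results}

We answer this question affirmatively, with $34/23=3/2-1/46$ as the new exponent (Theorem~\ref{thm:main}). We then extend the improvement to \emph{$k$-kings}, the vertices that reach all others in at most $k$ steps, and to maximum finding with error $k$. Table~\ref{tab:results} lists the resulting exponents.

\begin{table}[h]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Problem} & \textbf{Previous} & \textbf{New} & \textbf{Lower Bound} & \textbf{Reference}\\
\midrule
King & $3/2$ & $34/23$ & $4/3$ & Theorem~\ref{thm:main}\\[2pt]
$3$-king & $6/5$ & $68/57$ & $8/7$ & Theorem~\ref{thm:k}\\[2pt]
$k$-king, error $k$ & $1+\frac{1}{3\cdot2^{k-2}-1}$ & $1+\frac{11}{17\cdot 2^{k-1}-11}$ & $1+\frac1{2^k-1}$ & Theorem~\ref{thm:k}, Corollary~\ref{cor:max}\\[2pt]
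\bottomrule
\end{tabular}
\caption{Exponents of $n$ in the deterministic query complexity, for fixed $k\ge2$. The previous upper bounds and the lower bounds are from \cite{SSW03,AFHN16}.}
\label{tab:results}
\end{table}

We do not determine the exact exponent for kings, which now lies between $4/3$ and $34/23$. Our bounds also concern queries only. The algorithm finds two auxiliary objects by exhaustive search, which costs no queries but is not efficient.

\subsection{Technical Overview}

Our starting point is the shrinking lemma of Kirkpatrick, Kuszmaul, Temirzinova and Vassilevska Williams \cite{KKTV26}, which they use to approximate the meet-diameter. They keep a set $W$ of unresolved vertices, and delete from it any neighborhood that contains a sizable share of $W$. Either $W$ becomes small after few deletions, or the process gets stuck. Getting stuck is useful: it certifies that \emph{every} neighborhood is sparse in $W$, and this can be played against a counting argument. We use the same dichotomy. The counting argument that we need in the stuck case is different, and is our main contribution.

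Suppose we find a vertex $v$ and a small set $Y$ of its out-neighbors that is known to beat everything outside a small set $U$. After querying all pairs between $Y$ and $U$, we can either return $v$ or recurse inside $U$. Our goal is therefore to make $|Y|\cdot|U|$ much smaller than $n^{3/2}$.

Following Lachish, Reidl and Trehan \cite{LRT22}, we begin by querying a sparse \emph{template} graph, of density $q$. We also query all pairs inside a representative set $P$. For each $v\in P$ we then run the shrinking process, deleting the template out-neighborhoods of vertices that $v$ beats. If a deletion must remove a $\tau q$ fraction of $W$, then $|Y|$ is about $1/(\tau q)$. A simple averaging argument suggests that some run leaves about $\tau n$ vertices. This gives a total cost of $qn^2+n/q$, which is once more $n^{3/2}$. To do better, we need a run that leaves polynomially fewer than $\tau n$ vertices.

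We do not know how to guarantee this for a single threshold, so we use two. If all runs get stuck, then every vertex has a \emph{coarse} leftover set and a \emph{fine} leftover set. These obey a strong rule: for any two vertices, one of them beats almost nothing in the leftover set of the other. We call such a family of sets an \emph{obstruction}.

To rule out an obstruction, we study random walks that move from a vertex into one of its leftover sets. Walks along fine sets make few errors. We use them to compare vertices, and find a small group of vertices that behave alike, which we call a \emph{tube}. Walks along coarse sets make more errors, but we show that these errors need not accumulate. By requiring the walk to keep beating a few random \emph{guards}, we hold it inside the tube for a long time. Averaging inside the tube, instead of over the whole tournament, then gains the polynomial factor.

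\section{Preliminaries}

Let $T$ be a tournament on a set $V$ of $n$ vertices. Write $a\to b$ if $a$ beats $b$. Write $a\dom b$, and say that $a$ \emph{dominates} $b$, if $a=b$ or $a\to b$. Thus exactly one of $a\dom b$ and $b\to a$ holds. For a nonempty set $S$, define
\[
\beta(a,S)=\frac{|\{b\in S: a\dom b\}|}{|S|}.
\]
Throughout, $L=\ln n$, and $\tilde O$ hides factors polynomial in $L$.

We use two standard facts. The second is the minimax theorem applied to the symmetric zero-sum game defined by the tournament.

\begin{lemma}[Chernoff bounds \cite{DP09,Hoe63}]\label{lem:chernoff}
Let $X$ be a sum of independent random variables in $[0,1]$, with mean $\mu$. Then $\Pr[X\le\mu/2]\le e^{-\mu/8}$, and $\Pr[X>K]\le 2^{-K}$ for every $K\ge6\mu$. The first bound also holds when $X$ is the size of the intersection of a fixed set with a uniformly random subset of a given size.
\end{lemma}

\begin{lemma}[Maximal lottery \cite{FR92,LLL93}]\label{lem:lottery}
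Every tournament has a probability distribution $\nu$ on its vertices such that $\Pr_{y\sim\nu}[a\to y]\le1/2$ for every vertex $a$.
\end{lemma}

\subsection{A Simple Reduction}

The following observation generalizes the pivoting step of \cite{SSW03} from one vertex to a set.

\begin{lemma}\label{lem:reduce}
Let $v\in Y\subseteq V$, where $v$ dominates every vertex of $Y$. Let $Z$ be the set of vertices that beat every vertex of $Y$. If $Z$ is empty, then $v$ is a king of $T$. Otherwise, every king of $T[Z]$ is a king of $T$.
\end{lemma}

\begin{proof}
Every $u\notin Z$ is dominated by some $y\in Y$. If $Z$ is empty, this gives $v\dom y\dom u$ for every $u$. Otherwise, a king $z$ of $T[Z]$ reaches all of $Z$ within two steps, and satisfies $z\to y\dom u$ for every $u\notin Z$.
\end{proof}

\subsection{A Template Graph}

\begin{lemma}\label{lem:template}
For $n\ge3$ and $0<q\le1$, there is an undirected graph $\Gamma$ on $V$ with at most $qn^2$ edges and the following property. For all $A,B\subseteq V$, not necessarily disjoint, with $|A|,|B|\ge120L/q$, at least $q|A||B|/18$ edges have one endpoint in $A$ and the other in $B$.
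\end{lemma}

\begin{proof}
Include each edge independently with probability $q$. By Markov's inequality, there are at most $qn^2$ edges with probability at least $1/2$.

Consider disjoint sets of sizes $a\ge b\ge40L/q$. By Lemma~\ref{lem:chernoff}, they are joined by fewer than $qab/2$ edges with probability at most $e^{-qab/8}\le n^{-5a}$. There are at most $n^{2a}$ pairs of sets with these sizes, and at most $n^2$ choices of sizes. So some pair fails with probability at most $1/n$. Fix an outcome with at most $qn^2$ edges in which no pair fails.

Given $A$ and $B$ as in the statement, split $A\cap B$ between them as evenly as possible. This gives disjoint subsets of sizes at least $|A|/3$ and $|B|/3$, which are joined by at least $q|A||B|/18$ edges.
\end{proof}

\section{Finding a King}\label{sec:alg}

In this section we give the algorithm. Its analysis uses one structural theorem, whose proof appears in Section~\ref{sec:obstruction}.

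\begin{theorem}\label{thm:main}
There is a deterministic algorithm that finds a king in any $n$-vertex tournament using $O(n^{34/23}\log^4n)$ queries.
\end{theorem}

If $n$ is below a sufficiently large absolute constant, we query all edges. Otherwise, set
\[
t=\lfloor n^{1/23}\rfloor,\qquad q=n^{-12/23},\qquad p=\lceil1000L^2t^5/q\rceil .
\]
Then $t\ge4$, $L\ge10$ and $t^2\le p\le n$. We work at a coarse scale $\cc$ and a fine scale $\ff$. Each has a threshold and a stopping size:
\[
\tau_\cc=\frac1{4t},\qquad m_\cc=\frac{10^6Lp}{t^2},\qquad\qquad \tau_\ff=\frac1{t^2},\qquad m_\ff=\frac p{t^3}.
\]

The algorithm first queries every edge of the graph $\Gamma$ from Lemma~\ref{lem:template}. Let $N(y)$ be the set of neighbors of $y$ in $\Gamma$ that $y$ beats. For $Y\subseteq V$, let
\[
U(Y)=V\setminus\bigcup_{y\in Y}N(y).
\]
All of these sets are now known. Next we choose a set $P$ on which their sizes can be tested, using the union bound behind Occam's razor in learning theory \cite{BEHW87}.

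\begin{lemma}[Representative set]\label{lem:sample}
There is a set $P\subseteq V$ of size $p$ such that every $Y\subseteq V$ with $|Y|\le41Lt^2/q$ satisfies
\[
|U(Y)|\le\max\left\{\frac n{t^3},\ \frac{2n}{p}\,|P\cap U(Y)|\right\}.
\]
\end{lemma}

\begin{proof}
Choose $P$ uniformly at random. A fixed $Y$ can violate the inequality only if $|U(Y)|>n/t^3$ and $|P\cap U(Y)|$ is less than half its mean. By Lemma~\ref{lem:chernoff}, this has probability at most $\exp(-p/(8t^3))\le\exp(-125L^2t^2/q)$. The number of sets $Y$ is at most $(n+1)^{41Lt^2/q}\le\exp(82L^2t^2/q)$, so some choice of $P$ works for all of them.
\end{proof}

The algorithm finds such a set $P$ without further queries, and then queries all pairs inside $P$.

\begin{lemma}[Shrinking lemma]\label{lem:shrink}
For every $v\in P$ and $i\in\{\cc,\ff\}$, we can find one of the following without further queries:
\begin{enumerate}
\item[(i)] a set $Y$ that contains $v$ and is dominated by $v$, with $|U(Y)|\le n/2$ and $|Y|\cdot|U(Y)|=O(L^2n/(tq))$; or
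\item[(ii)] a set $Z^i_v\subseteq P$ with $|Z^i_v|\ge m_i$, such that every $y\in P$ with $v\dom y$ satisfies
\[
|N(y)\cap Z^i_v|<\frac{\tau_iq}{40}\,|Z^i_v|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Y=\{v\}$, and maintain $W=P\cap U(Y)$. While $|W|\ge m_i$ and some $y\in P$ with $v\dom y$ has $|N(y)\cap W|\ge\tau_iq|W|/40$, add this $y$ to $Y$. If the loop ends with $|W|\ge m_i$, then $Z^i_v=W$ satisfies (ii).

Suppose instead that it ends with $|W|<m_i$. Each iteration multiplies $|W|$ by at most $1-\tau_iq/40$, and begins with $W$ nonempty. Hence
\[
|Y|\le\frac{40L}{\tau_iq}+2\le\frac{41L}{\tau_iq}\le\frac{41Lt^2}{q}.
\]
Since $m_i\ge p/t^3$, Lemma~\ref{lem:sample} gives $|U(Y)|\le2nm_i/p$, which is at most $n/2$ for large $n$. Finally,
\[
|Y|\cdot|U(Y)|\le\frac{82Ln}{q}\cdot\frac{m_i}{\tau_ip},
\]
and $m_i/(\tau_ip)=O(L/t)$ at both scales. This gives (i).
\end{proof}

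We now describe what happens if every run gets stuck. The description refers only to the tournament on $P$.

\begin{definition}[$t$-obstruction]\label{def:obs}
Let $\tau_\cc=1/(4t)$ and $\tau_\ff=1/t^2$. A $t$-obstruction in a tournament on $P$ assigns to each $v\in P$ two nonempty sets $Z^\cc_v,Z^\ff_v\subseteq P$, such that for all $a,x\in P$, possibly equal, and all $i,j\in\{\cc,\ff\}$,
\[
\beta(a,Z^j_x)<\tau_j\qquad\text{or}\qquad\beta(x,Z^i_a)<\tau_i.
\]
\end{definition}

\begin{lemma}\label{lem:stuck}
If Lemma~\ref{lem:shrink} has outcome (ii) for every $v\in P$ at both scales, then the sets $Z^i_v$ form a $t$-obstruction.
\end{lemma}

\begin{proof}
Suppose that both inequalities fail for some $a,x,i,j$. Let
\[
A=\{y\in Z^j_x:a\dom y\},\qquad B=\{y\in Z^i_a:x\dom y\}.
\]
Then $|A|\ge\tau_j|Z^j_x|$ and $|B|\ge\tau_i|Z^i_a|$. At both scales, the threshold times the stopping size is at least $p/t^5\ge120L/q$. By Lemma~\ref{lem:template}, at least $q|A||B|/18$ edges of $\Gamma$ join $A$ to $B$.

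Every $y\in A$ lies in $P$ and is dominated by $a$. Since $B\subseteq Z^i_a$, outcome (ii) for $a$ gives
\[
|N(y)\cap B|<\frac{\tau_iq}{40}|Z^i_a|\le\frac{q|B|}{40}.
\]
So fewer than $q|A||B|/40$ edges of $\Gamma$ are directed from $A$ to $B$. Symmetrically, fewer than $q|A||B|/40$ are directed from $B$ to $A$. The total is below $q|A||B|/20$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:obs}
Let $L=\ln n\ge10$, let $t\ge4$ be an integer, and consider a tournament on a set $P$ of $p$ vertices, where $t^2\le p\le n$. In every $t$-obstruction, some vertex $v$ has $|Z^\cc_v|<10^6Lp/t^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Query $\Gamma$, choose $P$, query all pairs in $P$, and apply Lemma~\ref{lem:shrink} to every vertex of $P$ at both scales. If every outcome were (ii), Lemma~\ref{lem:stuck} would give a $t$-obstruction with $|Z^\cc_v|\ge m_\cc$ for all $v$. This contradicts Theorem~\ref{thm:obs}. So we obtain $v$ and $Y$ as in outcome (i).

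Query all pairs between $Y$ and $U(Y)$. Every vertex outside $U(Y)$ loses to a vertex of $Y$. These queries therefore determine the set $Z\subseteq U(Y)$ of vertices that beat all of $Y$. If $Z$ is empty, return $v$. Otherwise, recursively return a king of $T[Z]$. The answer is correct by Lemma~\ref{lem:reduce}.

The number of queries before the recursive call is at most
\[
qn^2+p^2+O\!\left(\frac{L^2n}{tq}\right)=O(n^{34/23}L^4).
\]
Since $|Z|\le n/2$, the costs of the recursive calls decrease geometrically, and the theorem follows.
\end{proof}

\section{Ruling Out Obstructions}\label{sec:obstruction}

In this section we prove Theorem~\ref{thm:obs}. The randomness below belongs to the proof and is not used by the algorithm.

Fix a $t$-obstruction. Write $C_v=Z^\cc_v$, $F_v=Z^\ff_v$, $\sigma=1/(4t)$ and $\tau=1/t^2$. Assume for contradiction that
\[
|C_v|\ge m:=10^6Lp/t^2\qquad\text{for every }v\in P.
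\]
Say that $a$ \emph{holds} $x$ if $\beta(a,F_x)\ge\tau$. Definition~\ref{def:obs} gives the following rule:
\begin{equation}\label{eq:hold}
\text{if $a$ holds $x$, then all but at most $\sigma|C_a|$ vertices of $C_a$ beat $x$.}
\end{equation}

\subsection{Walks Along the Fine Sets}

We first prune the fine sets. For $b\in F_x$, call $a\in P$ an \emph{exception} for $(x,b)$ if $a\dom b$ but $a$ does not hold $x$. A fixed $a$ is an exception for less than a $\tau$ fraction of the vertices $b\in F_x$. So the average number of exceptions, over $b\in F_x$, is at most $\tau p$. Let $F'_x$ consist of those $b\in F_x$ with at most $2\tau p$ exceptions. By Markov's inequality, $|F'_x|\ge|F_x|/2$.

A \emph{fine walk} is a random sequence $x=(x_0,\dots,x_{5t})$ in which $x_{s+1}$ is uniform in $F'_{x_s}$. Along such a walk:
\begin{enumerate}
\item[(W1)] each step $(x_s,x_{s+1})$ has at most $2\tau p$ exceptions;
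\item[(W2)] a fixed vertex is an exception for a given step with probability at most $2\tau$.
\end{enumerate}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $x$ and $y$ be independent fine walks, with any starting distributions. For $1\le k\le5t$,
\[
\Pr[x_0\dom y_k\text{ and }y_0\dom x_k]\le2k\tau.
\]
\end{lemma}

\begin{proof}
For $0\le s<k$, let $G_s$ be the event that $x_s\dom y_{k-s}$ and $y_{k-s-1}\dom x_{s+1}$. Condition on $a=x_s$ and $b=y_{k-s-1}$. Then $y_{k-s}$ is uniform in $F'_b$, and $x_{s+1}$ is uniform in $F'_a$. By Definition~\ref{def:obs}, one of $\beta(a,F'_b)$ and $\beta(b,F'_a)$ is less than $2\tau$. Hence $\Pr[G_s]\le2\tau$.

If $G_s$ does not occur, then $x_s\dom y_{k-s}$ implies $x_{s+1}\to y_{k-s-1}$. So if no $G_s$ occurs, $x_0\dom y_k$ implies $x_k\to y_0$. A union bound completes the proof.
\end{proof}

Let $\nu$ be a maximal lottery for the tournament on $P$, as in Lemma~\ref{lem:lottery}. A \emph{$\nu$-walk} is a fine walk whose first vertex is drawn from $\nu$. Set $\eps=10/t$, so that $2k\tau\le\eps$ for all $k\le5t$.

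\begin{corollary}\label{cor:walk}
Let $x$ and $y$ be independent $\nu$-walks, and let $1\le k\le5t$. Then:
\begin{enumerate}
\item[(a)] $\Pr[u\dom y_k]\le1/2+\eps$ for every $u\in P$;
\item[(b)] $\Pr[x_0\dom y_k]\ge1/2$;
\item[(c)] with probability at least $1-2\eps$, exactly one of $x_0\dom y_k$ and $y_0\dom x_k$ holds.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take an independent fine walk $z$ starting at $u$. Lemmas~\ref{lem:exchange} and~\ref{lem:lottery} give $\Pr[u\dom y_k]\le\Pr[z_k\to y_0]+\eps\le1/2+\eps$. For (b), condition on $y_k$ and use Lemma~\ref{lem:lottery} to get $\Pr[y_k\to x_0]\le1/2$.

For (c), each of the two events has probability at least $1/2$, by (b). So the probability that neither holds is at most the probability that both hold. The latter is at most $\eps$ by Lemma~\ref{lem:exchange}.
\end{proof}

\subsection{Finding a Small Tube}

A \emph{probe} is a random pair $(y,k)$, where $y$ is a $\nu$-walk and $k$ is independent and uniform in $\{t+1,\dots,5t\}$. For $u\in P$ and $0\le j\le t$, let $E(u,j)$ be the event that the probe satisfies $u\dom y_{k-j}$. Set $\delta=4L/t$.

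\begin{definition}[Tube]
For $v\in P$, let $\Tube(v)$ be the set of vertices $u\in P$ such that
\[
\Pr[E(v,0)\setminus E(u,j)]\le\delta\qquad\text{for some }j\in\{0,\dots,t\}.
\]
\end{definition}

Thus $u$ is in the tube if, after a shift in time, it dominates nearly all the probes that $v$ dominates. Note that $v\in\Tube(v)$. We cannot afford a union bound over the $t+1$ shifts, and the next proof handles them all at once.

\begin{lemma}[Tube lemma]\label{lem:tube}
Some $v\in P$ has $|\Tube(v)|\le256Lp/t$.
\end{lemma}

\begin{proof}
Call an outcome $x$ of a $\nu$-walk \emph{good} if, over a random probe $(y,k)$,
\begin{enumerate}
\item[(G1)] $\Pr[E(x_0,0)]\ge1/2-3\eps$; and
\item[(G2)] with probability at least $1-8\eps$, exactly one of $x_0\dom y_k$ and $y_0\dom x_k$ holds.
\end{enumerate}
By Corollary~\ref{cor:walk}(a) and (b), the quantity $1/2+\eps-\Pr[E(x_0,0)]$ is nonnegative and has mean at most $\eps$ over $x$. By Markov's inequality, (G1) fails with probability at most $1/4$. The same holds for (G2), by Corollary~\ref{cor:walk}(c). So a $\nu$-walk is good with probability at least $1/2$.

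Fix $u\in P$. Let $M$ be the set of good walks $x$ with $u\in\Tube(x_0)$, and let $\rho$ be the probability that a $\nu$-walk lies in $M$. We claim that
\begin{equation}\label{eq:rho}
\rho\le16\delta+64\eps.
\end{equation}
Assume $\rho>0$. For each $x\in M$, fix a shift $j(x)$ that witnesses $u\in\Tube(x_0)$. By (G1) and Corollary~\ref{cor:walk}(a), $\Pr[E(u,j(x))]\le\Pr[E(x_0,0)]+4\eps$. The symmetric difference of these two events therefore satisfies
\begin{equation}\label{eq:symdiff}
\Pr[E(x_0,0)\mathbin{\triangle}E(u,j(x))]\le2\delta+4\eps.
\end{equation}

Now draw two independent $\nu$-walks $x$ and $y$, each conditioned on lying in $M$. Independently, draw $r$ uniformly from $\{t+1,\dots,3t\}$, and put
\[
k=r+j(x)+j(y).
\]
Given $x$ and $y$, the value $k$ is uniform on $2t$ of the $4t$ integers in $\{t+1,\dots,5t\}$. So for any fixed $x$, each value of $(y,k)$ is at most $2/\rho$ times as likely as it is for a probe. The same is true of $(x,k)$ for any fixed $y$.

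Apply \eqref{eq:symdiff} to $x$, then \eqref{eq:symdiff} to $y$, and then (G2) to $x$. Except with probability
\[
\frac2\rho\big(2(2\delta+4\eps)+8\eps\big)=\frac{8\delta+32\eps}{\rho},
\]
all three of the following statements hold:
\begin{itemize}
\item $x_0\dom y_k$ if and only if $u\dom y_{r+j(y)}$;
\item $y_0\dom x_k$ if and only if $u\dom x_{r+j(x)}$;
\item exactly one of $x_0\dom y_k$ and $y_0\dom x_k$ holds.
\end{itemize}
When they do, exactly one of $u\dom x_{r+j(x)}$ and $u\dom y_{r+j(y)}$ holds. But given $r$, these last two events are independent and equally likely, so exactly one of them holds with probability at most $1/2$. Hence $(8\delta+32\eps)/\rho\ge1/2$, which proves \eqref{eq:rho}.

Sum \eqref{eq:rho} over all $u\in P$. Since a walk is good with probability at least $1/2$, some good $x$ satisfies
\[
|\Tube(x_0)|\le(32\delta+128\eps)p=\frac{128L+1280}{t}\,p\le\frac{256Lp}{t}.\qedhere
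\]
\end{proof}

For the rest of the section, fix $v$ as in Lemma~\ref{lem:tube}, and write $Q=\Tube(v)$.

\subsection{Staying Inside the Tube}

A step into a coarse set can lose a $\sigma$ fraction of the probes. Over $t$ steps these losses could add up to a constant, far more than the tube allows. We prevent this by protecting a random sample of probes exactly. Passing to the vertices that dominate a random sample is an instance of dependent random choice \cite{FS11}.

\begin{lemma}[Guard lemma]\label{lem:guard}
There are sets $S_0,\dots,S_t\subseteq Q$ with $v\in S_0$, such that for every $j<t$ and every $u\in S_j$,
\[
|C_u\cap S_{j+1}|\ge|C_u|/2.
\]
\end{lemma}

\begin{proof}
Draw $t$ independent probes $(y^1,k_1),\dots,(y^t,k_t)$. Call the index $i$ a \emph{guard} if $v\dom y^i_{k_i}$. For $0\le j\le t$, define
\[
R_j=\{u\in P: u\dom y^i_{k_i-j}\text{ for every guard }i\}.
\]
In particular, $v\in R_0$. For $j<t$, let $B_j$ be the set of vertices of $Q$ that are an exception for the step $(y^i_{k_i-j-1},y^i_{k_i-j})$ for at least one $i$. Put $B_t=\emptyset$. We show that three properties hold together with positive probability.

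First, $R_j\subseteq Q$ for all $j$. If $u\notin Q$, then each probe excludes $u$ from $R_j$ with probability greater than $\delta$. So $\Pr[u\in R_j]\le e^{-\delta t}=n^{-4}$. A union bound over $u$ and $j$ bounds the failure probability by $2/n^2$.

Second, $|B_j|\le m/4$ for all $j$. Fix $j<t$, and let $X_i$ be the number of exceptions in $Q$ for the relevant step of probe $i$, divided by $2\tau p$. The variables $X_i$ are independent. They lie in $[0,1]$ by (W1), and have mean at most $|Q|/p$ by (W2). So their sum has mean at most $t|Q|/p\le256L$. By Lemma~\ref{lem:chernoff}, it exceeds $1536L$ with probability at most $2^{-1536L}$. Otherwise,
\[
|B_j|\le1536L\cdot2\tau p\le m/4.
\]
Summed over $j$, the failure probability is at most $1/n$.

Third, $v\notin B_0$. By (W2), this fails with probability at most $2\tau t=2/t\le1/2$.

Fix probes with all three properties, and let $S_j=R_j\setminus B_j$. Consider $u\in S_j$ with $j<t$, and a guard $i$. The vertex $u$ dominates $y^i_{k_i-j}$ and is not an exception for the step leading to it. Therefore $u$ holds $y^i_{k_i-j-1}$. By \eqref{eq:hold}, all but at most $\sigma|C_u|$ vertices of $C_u$ beat $y^i_{k_i-j-1}$.

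There are at most $t$ guards, and $\sigma t=1/4$. So at least three quarters of $C_u$ lies in $R_{j+1}$. Removing $B_{j+1}$ loses at most $m/4\le|C_u|/4$ further vertices.
\end{proof}

\subsection{Counting Inside the Tube}

We finish by estimating one quantity in two ways. The obstruction forces a typical vertex to dominate almost all or almost none of a typical coarse set. On the other hand, a tournament cannot treat the members of that set in this way.

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Define a random walk by $u_0=v$, with $u_{j+1}$ uniform in $C_{u_j}\cap S_{j+1}$. By Lemma~\ref{lem:guard}, this walk is defined for $t$ steps and stays in $Q$. Choose $j$ uniformly from $\{0,\dots,t-1\}$, and let
\[
x=u_j,\qquad D=C_{u_j}\cap S_{j+1}.
\]
We always have $|D|\ge|C_x|/2\ge m/2\ge6$. Let $\pi$ be the distribution of $u_j$, and let $\pi'$ be the distribution of $u_{j+1}$, which is a uniform element of $D$. These distributions are averages over the times $0,\dots,t-1$ and $1,\dots,t$, so their total variation distance is at most $1/t$. We study
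\[
\Phi=\E_D\sum_{a\in Q}\pi'(a)\,\beta(a,D)\big(1-\beta(a,D)\big).
\]

\paragraph{Upper bound.}
Let $(a,D^*)$ be an independent copy of $(x,D)$, and put $f=\beta(a,D)$ and $f^*=\beta(x,D^*)$. Definition~\ref{def:obs}, with both scales coarse, gives $\min(f,f^*)\le2\sigma$. Therefore
\[
f(1-f)+f^*(1-f^*)\le1-\max(f,f^*)+\min(f,f^*)\le1-f-f^*+4\sigma.
\]
The mean of $f$ is the probability that a sample from $\pi$ dominates an independent sample from $\pi'$. For two samples from $\pi$ this probability is at least $1/2$, so $\E f=\E f^*\ge1/2-1/t$. Taking expectations above gives
\[
\E[f(1-f)]\le\frac1t+2\sigma=\frac3{2t}.
\]
Replacing the distribution $\pi$ of $a$ by $\pi'$ changes this expectation by at most $1/(4t)$. Hence $\Phi\le2/t$.

\paragraph{Lower bound.}
Call $a\in D$ \emph{balanced} if $1/8<\beta(a,D)<7/8$. Among any $w$ vertices of a tournament, one dominates at least $(w+1)/2$ of them, and one loses to at least $(w-1)/2$ of them. It follows that at most $|D|/4$ vertices of $D$ have $\beta(a,D)\le1/8$, and at most $|D|/4+1$ have $\beta(a,D)\ge7/8$. Since $|D|\ge6$, at least a third of $D$ is balanced.

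Call $a\in Q$ \emph{heavy} if $\pi'(a)\ge1/(6|Q|)$. The vertices that are not heavy have total $\pi'$-probability at most $1/6$. Equivalently, the expected fraction of $D$ that is not heavy is at most $1/6$. So the expected fraction of $D$ that is both heavy and balanced is at least $1/6$, and the expected number of such vertices is at least $m/12$. Each contributes at least $\frac1{6|Q|}\cdot\frac1{10}$ to the sum defining $\Phi$. Thus
\[
\Phi\ge\frac{m}{720|Q|}.
\]

Combining the two bounds with Lemma~\ref{lem:tube},
\[
m\le\frac{1440|Q|}{t}\le\frac{368640\,Lp}{t^2}<m,
\]
a contradiction.
\end{proof}

\section{Extensions to $k$ Steps}

We now turn to $k$-kings. The recursion on $k$ follows Ajtai, Feldman, Hassidim and Nelson \cite{AFHN16}, and the improvement comes from using Theorem~\ref{thm:main} as its base case.

\begin{theorem}\label{thm:k}
For every fixed $k\ge2$, a deterministic algorithm finds a $k$-king using $\tilde O(n^{1+1/b_k})$ queries, where $b_k=(17\cdot2^{k-1}-11)/11$.
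\end{theorem}

\begin{proof}
We have $b_2=23/11$ and $b_k=2b_{k-1}+1$. The case $k=2$ is Theorem~\ref{thm:main}.

For $k>2$, let $s=\lceil n^{1/b_k}\rceil$. Partition $V$ into $\lceil n/s\rceil$ groups of size at most $s$, and query all pairs within each group. This takes $O(ns)$ queries. In each group, repeatedly choose a vertex that dominates at least half of the remaining vertices, and remove the vertices it dominates. This produces a dominating set of size at most $\log_2s+1$ for the group.

Let $X$ be the union of these sets. Every vertex is dominated by a vertex of $X$, so a $(k-1)$-king of $T[X]$ is a $k$-king of $T$. By induction, finding one takes
\[
\tilde O\!\left((n/s)^{1+1/b_{k-1}}\right)=\tilde O\!\left(n^{1+1/b_k}\right)
\]
queries.
\end{proof}

\begin{corollary}\label{cor:max}
Suppose that $n$ elements have unknown real values, and that a comparison is guaranteed to be correct only when the two values differ by more than $1$. For every fixed $k\ge2$, a deterministic algorithm finds an element within $k$ of the maximum using $\tilde O(n^{1+11/(17\cdot2^{k-1}-11)})$ comparisons.
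\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:k}, never repeating a comparison. Extend the answers to a tournament by orienting each remaining pair from the larger value to the smaller, breaking ties arbitrarily. The algorithm makes the same queries on this tournament, so its output is a $k$-king of it. Along each edge the value increases by at most $1$, and the output reaches a maximum element in at most $k$ steps.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI system and has not been refereed. The account of earlier work reflects that system's knowledge and may be incomplete. The only external results used in the proofs are Lemmas~\ref{lem:chernoff} and~\ref{lem:lottery}.

\end{document}
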